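\documentclass[aps,prb,amsmath,amssymb]{revtex4-2}
\newcommand{\rs}{\rho_{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Pokrovsky-Talapov model at finite temperature: monotonicity and rigorous bounds for the critical wavevector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how temperature shifts the critical wavevector $Q_c$ of the Pokrovsky-Talapov model, without truncating a flow equation and without using integrability. The momentum cutoff is kept finite, and the substrate potential may contain several harmonics with nonnegative amplitudes. We prove, for all values of the parameters, that $Q_c$ never increases with temperature and that its ratio to the mean-field value never decreases with the substrate strength. At low temperature we establish a closed formula for $Q_c$, with two-sided error bounds that are uniform for arbitrarily weak substrates and fix the anomalous exponent exactly. It follows that, for every nonzero misfit below the mean-field threshold, heating produces exactly one commensurate-incommensurate transition. We find its temperature asymptotically for weak substrates.
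\end{abstract}
\maketitle

\section{Introduction}

Adsorbed monolayers and quantum Hall bilayers in a tilted field are among the systems in which an elastic medium either locks to a periodic potential or slips by forming solitons~\cite{PT,Bak,Hanna}. This commensurate-incommensurate (C/IC) transition is described by the Pokrovsky-Talapov (PT) Hamiltonian
\begin{equation}
H_{PT}=\int d^2r\left[\tfrac12\rs(\nabla\phi)^2+t\,v(\phi-Qx)\right],\qquad
v(\theta)=\sum_{j=1}^{J}a_j(1-\cos j\theta).
\label{H}
\end{equation}
We take $t>0$, $a_j\ge0$, $a_1>0$ and $\sum_ja_j=1$. The usual model has $J=1$. Minimizing the energy, one finds that the locked state survives up to the misfit
\begin{equation}
Q_c^{MF}=\sqrt{t/\rs}\;I[v],\qquad I[v]=\frac1{2\pi}\int_0^{2\pi}\!\sqrt{2v(\theta)}\,d\theta ,
\label{MF}
\end{equation}
with $I=4/\pi$ for a single cosine. Our subject is the ratio $\gamma=Q_c/Q_c^{MF}$ at a temperature $T>0$ and a finite momentum cutoff $\Lambda$.

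Lazarides, Tieleman and Morais Smith~\cite{LTM} estimated $\gamma$ for $J=1$ by integrating a truncated renormalization-group (RG) flow and applying mean-field theory at the end. They observed that $\gamma$ grows with $t$ and falls on heating, and suggested that temperature alone might drive the transition. Their treatment of the misfit was later questioned~\cite{Nosov}. The most precise result available comes from integrability. For $J=1$ and a soliton mass far below $\Lambda$, Zamolodchikov's mass formula~\cite{Zam} gives $Q_c$ in closed form~\cite{PapaTsvelik}, and refined RG schemes reproduce the exact mass gap well~\cite{Daviet}. That formula does not apply at finite cutoff, and a second harmonic destroys integrability~\cite{DelfinoMussardo}. On the rigorous side, there are order-of-magnitude bounds on the wall tension in $\phi^4$ theory~\cite{BFG} and in the three-dimensional Coulomb gas~\cite{GM,Ito}. Recently the analog of $Q_c$ for the height function dual to the XY model was identified with the XY mass~\cite{DL}.

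We prove two results that hold at finite cutoff and for every potential in Eq.~\eqref{H}. First, $\gamma$ is nonincreasing in $T$ and nondecreasing in $t$, at all temperatures and couplings (Theorem~\ref{thm1}). Second, at low temperature $Q_c$ is given by Eq.~\eqref{MF} with a self-consistently smoothed potential, up to a relative error that remains small as $t\to0$ (Theorem~\ref{thm2}). This expression is the one suggested by normal ordering and self-consistent harmonic arguments~\cite{Coleman,Saito}. What we add is a proof with uniform error bounds. To our knowledge neither theorem has been obtained before.

There are two obstacles. Correlation inequalities are known to make a wall tension \emph{divided by $T$} monotone~\cite{BLP}, which does not exclude a re-entrant commensurate phase. We remove the factor of $T$ by stretching the system along the solitons. The second obstacle is that, for small $t$, the phase fluctuates by many periods within one soliton width, however low $T$ is. We therefore integrate out the short wavelengths with an exact flow equation and apply a Peierls argument to the remaining field.

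Section~\ref{secmodel} defines the model and $Q_c$, and Sec.~\ref{secmono} proves monotonicity. In Sec.~\ref{secflow} we bound the RG flow. In Sec.~\ref{secappl} we use this bound to calculate $Q_c$ and discuss the phase diagram. Section~\ref{secconcl} contains our conclusions.

\section{The Model}
\label{secmodel}

We set $k_B=1$ and work on a torus with sides $L_x,L_y$ and area $\Omega$. The field $\theta=\phi-Qx$ may wind along $x$,
\[
\theta=u_nx+\psi,\qquad u_n=2\pi n/L_x ,
\]
where $\psi$ is periodic and the integer $n$ is the net number of solitons. The gradient energy is then $\frac12\rs\int(\nabla\psi)^2+\frac12\rs\Omega(u_n+Q)^2$. To regularize it, we let $\psi$ be the sum of a uniform random angle $\psi_0$ and an independent centered Gaussian field with covariance
\begin{equation}
\frac1\Omega\sum_{\mathbf k\ne0}G(k)e^{i\mathbf k\cdot(\mathbf r-\mathbf r')},\qquad
G(k)=\frac{T\,\chi(k/\Lambda)}{\rs k^2}.
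\end{equation}
Here $\chi$ is any nonincreasing function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The sharp cutoff is included. We also fix one infinitely differentiable function $\chi_*$ of this kind. Only finitely many modes fluctuate, so all integrals below are finite-dimensional.

Write $\E$ for the average over the free fields and $P=1-v=\sum_ja_j\cos j\theta$. At $Q=0$, the sector $n$ has partition function
\begin{equation}
Z_n=e^{-\rs u_n^2\Omega/2T}\;\E\exp\left[\frac tT\int P(u_nx+\psi)\right]
\label{Zn}
\end{equation}
and thermal average $\av{\cdot}_n$. The free energy per unit area gained by admitting solitons at misfit $Q$ is
\begin{equation}
\Phi(Q)=\limsup_{L_x,L_y\to\infty}\frac T\Omega\ln\Xi(Q),\qquad
\Xi(Q)=\sum_n\frac{Z_n}{Z_0}\,e^{-2\pi n\rs QL_y/T}.
\label{Phi}
\end{equation}

Expand the exponential in Eq.~\eqref{Zn} in products of the factors $e^{\pm ij\theta}$. Every term is a nonnegative Gaussian average times a phase, so the expectation is largest for $n=0$. Hence $0\le\Phi\le\rs Q^2/2$. Since $\Phi$ is also even and convex, it vanishes precisely on an interval $|Q|\le Q_c$, and this defines $Q_c$. Inside the interval the net soliton density is zero. Outside it, solitons lower the free energy by an extensive amount. The definition does not assume that the transition is caused by isolated solitons.

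For given $v$ and $\chi$, the ratio $\gamma$ depends on the two numbers
\begin{equation}
\Delta=\frac{T}{4\pi\rs},\qquad g=\frac{t}{\rs\Lambda^2}.
\end{equation}
The first is the scaling dimension of $\cos\theta$. Below, $C,c_0,c_1,\dots$ are positive constants that depend only on $J$ and $a_1$, and $C$ may change from line to line. The symbol $o(1)$ refers to $L_x,L_y\to\infty$ with all other parameters fixed.

\section{Monotonicity of $Q_c$}
\label{secmono}

\subsection{Comparison of covariances}

We use Ginibre's inequality~\cite{Ginibre} in the version with phases due to Messager, Miracle-Sol\'e and Pfister~\cite{MMP}. Its application to sine-Gordon fields goes back to Fr\"ohlich and Park~\cite{FP}. The short proof is recalled in Appendix~\ref{appG}. Given a centered Gaussian vector $\xi$ and an independent uniform angle $\psi_0$, we call $X=e\cdot\xi+j\psi_0$ a \emph{form} if $e$ is a real vector and $j$ is an integer.

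\begin{lemma}
\label{lemG}
Let $X_i$ be forms, $\alpha_i$ real numbers and $0\le\kappa_i'\le\kappa_i$. Let $\av{\cdot}$ and $\av{\cdot}'$ be the averages with the additional weights $\exp\sum_i\kappa_i\cos X_i$ and $\exp\sum_i\kappa'_i\cos(X_i+\alpha_i)$. Then $\av{\cos X}\ge\av{\cos X}'$ for every form $X$. The sums may be integrals. For a form with $j=0$ and no phase, the cosine may be replaced by $-X^2$, in the weights or in the observable.
\end{lemma}

Let $X$ be the amplitude of one real Fourier mode of $\psi$. Lowering its variance amounts to inserting a factor $e^{-\kappa X^2/2}$. The sectors $n$ and $0$ differ only by phases, so Lemma~\ref{lemG} gives
\[
\partial_\kappa\ln\frac{Z_n}{Z_0}=-\frac12\left(\av{X^2}_n-\av{X^2}_0\right)\le0 .
\]
A variance of zero is reached by continuity. We conclude:
\begin{equation}
\text{raising the variance of any mode cannot decrease } Z_n/Z_0 \text{ or } \Xi(Q).
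\label{comp}
\end{equation}
By the same lemma, it cannot increase $\av{\cos j\theta}_0$.

\subsection{Dilation of the system}

\begin{theorem}
\label{thm1}
Fix $\rs$, $\Lambda$, $\chi$ and $v$. For all $T,t>0$ and $\lambda\ge1$,
\begin{equation}
Q_c(\lambda T,t)\le Q_c(T,t),\qquad Q_c(T,\lambda^2t)\ge\lambda\,Q_c(T,t).
\end{equation}
That is, $\gamma$ is nonincreasing in $\Delta$ and nondecreasing in $g$. Moreover, $\Phi(Q)$ is nondecreasing in $T$ for every $Q$.
\end{theorem}

\emph{Proof.} Use the coordinates $x/L_x$ and $y/L_y$, and label the modes by two integers, $\mathbf k=2\pi(n_x/L_x,n_y/L_y)$. By Eqs.~\eqref{Zn} and \eqref{Phi}, $\Xi$ depends on the parameters only through the three combinations
\begin{equation}
\frac{tL_xL_y}{T},\qquad \frac{\rs L_y}{TL_x},\qquad\frac{\rs QL_y}{T}
\label{three}
\end{equation}
and the variances
\begin{equation}
\frac{G(k)}{\Omega}=\frac{T}{L_xL_y}\,\frac{\chi(k/\Lambda)}{\rs k^2}.
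\label{var}
\end{equation}

Replace $(T,L_y)$ by $(\lambda T,\lambda L_y)$. This leaves the combinations \eqref{three} and the factor $T/\Omega$ unchanged. Its only effect is $k_y\to k_y/\lambda$, which cannot lower any of the variances \eqref{var}. By Eq.~\eqref{comp},
\begin{equation}
\Xi(Q;\lambda T,L_x,\lambda L_y)\ge\Xi(Q;T,L_x,L_y).
\end{equation}
Taking the logarithm, multiplying by $T/\Omega$ and passing to the limit gives $\Phi(Q;\lambda T)\ge\Phi(Q;T)$. This implies the first inequality.

Now replace $(t,Q,L_x,L_y)$ by $(\lambda^2t,\lambda Q,L_x/\lambda,L_y/\lambda)$. The combinations \eqref{three} are again unchanged, and so is $\Omega k^2$. The factor $\chi(k/\Lambda)$ becomes $\chi(\lambda k/\Lambda)$, which is no larger. Hence $\Phi(\lambda Q;\lambda^2t)\le\lambda^2\Phi(Q;t)$, which implies the second inequality. $\square$

Physically, the first part says that solitons never lower the entropy. Its proof requires only nonnegative harmonics and a covariance that is nonincreasing in $|k_y|$. It therefore also covers anisotropic cutoffs, positive higher-gradient terms and higher dimensions.

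\section{Exact renormalization group flow}
\label{secflow}

We next integrate out the modes between a scale $\mu$ and $\Lambda$, using the smooth cutoff $\chi_*$. The method is Polchinski's flow equation~\cite{Polchinski}, which was first controlled for the sine-Gordon model by Brydges and Kennedy~\cite{BK}. Estimating the force rather than the effective potential is also the strategy of Ref.~\onlinecite{GubMeyer}.

For $0<\nu\le\Lambda$, let $\zeta_\nu$ be the centered Gaussian field with covariance
\[
D_\nu(k)=\frac{T}{\rs k^2}\left[\chi_*(k/\Lambda)-\chi_*(k/\nu)\right].
\]
Its Debye-Waller factor is $\tilde z_\nu=e^{-\E\zeta_\nu^2/2}$. On a large torus, $\E\zeta_\nu^2\to2\Delta\ln(\Lambda/\nu)$ uniformly for $\mu\le\nu\le\Lambda$. Thus $\tilde z_\nu=z_\nu[1+o(1)]$, where $z_\nu=(\nu/\Lambda)^\Delta$. We define the running coupling
\[
g_\nu=\frac{t}{\rs\nu^2}\sum_ja_jz_\nu^{j^2}.
\]
For a background field $\varphi$ and a weight function $0\le\omega(\mathbf r)\le1$, let
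\[
W_\nu[\omega](\varphi)=\E\exp\left[\frac tT\int\omega\,P(\varphi+\zeta_\nu)\right].
\]
We denote by $\av{\cdot}_{\nu,\varphi}$ the corresponding average over $\zeta_\nu$, with $\theta=\varphi+\zeta_\nu$.

\begin{lemma}
\label{lemRG}
There is a constant $c_1$ with the following property. Suppose $J^2\Delta\le1/2$ and $c_1g_\mu\le1$. Then on all sufficiently large tori, for every $\varphi$, $\omega$, $\mathbf r$ and $1\le j\le J$,
\begin{equation}
\left|\av{e^{ij\theta(\mathbf r)}}_{\mu,\varphi}-z_\mu^{j^2}e^{ij\varphi(\mathbf r)}\right|\le c_1g_\mu z_\mu^{j^2}.
\label{RG}
\end{equation}
\end{lemma}

\emph{Proof.} Put $\dot D_\nu=-\partial_\nu D_\nu$. In momentum space it equals $Th(k/\nu)/\rs\nu^3$, where $h(p)=-\chi_*'(p)/p$ is smooth and supported in an annulus. The kernel on the torus is the periodization of the kernel on the plane. Therefore
\[
\int d^2r\,|\dot D_\nu(\mathbf r)|\le\frac{c_0T}{\rs\nu^3},
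\]
where $c_0$ is the $L^1$ norm of the inverse Fourier transform of $h$.

Both $W_\nu$ and $F_\nu(\varphi)=\tilde z_\nu^{j^2}e^{ij\varphi(\mathbf r)}$ are Gaussian convolutions, so both are annihilated by $\partial_\nu+\mathcal L_\nu$, where
\[
\mathcal L_\nu=\frac12\iint\dot D_\nu(\mathbf r_1-\mathbf r_2)\frac{\delta^2}{\delta\varphi(\mathbf r_1)\delta\varphi(\mathbf r_2)}.
\]
Let $\eta_\nu$ be Gaussian with covariance $D_\mu-D_\nu$, and set $Y(\nu)=\E\,(F_\nu W_\nu)(\varphi+\eta_\nu)$. The end points are
\[
Y(\mu)=W_\mu(\varphi)\,\tilde z_\mu^{j^2}e^{ij\varphi(\mathbf r)},\qquad
Y(\Lambda)=W_\mu(\varphi)\av{e^{ij\theta(\mathbf r)}}_{\mu,\varphi}.
\]
Differentiating $Y$ applies $\partial_\nu+\mathcal L_\nu$ to the product, and only the cross term remains:
\[
Y'(\nu)=ij\,\E\left[F_\nu\int d^2r'\,\dot D_\nu(\mathbf r-\mathbf r')\frac{\delta W_\nu}{\delta\varphi(\mathbf r')}\right].
\]

Let $N_l(\nu)\le1$ be the supremum of $|\langle e^{il\theta(\mathbf r)}\rangle_{\nu,\varphi}|$ over $\varphi$, $\omega$ and $\mathbf r$. Then $|\delta W_\nu/\delta\varphi|\le(t/T)W_\nu\sum_lla_lN_l(\nu)$. Since $\E\,W_\nu(\varphi+\eta_\nu)=W_\mu(\varphi)$, integration over $\nu$ yields
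\begin{equation}
\left|\av{e^{ij\theta(\mathbf r)}}_{\mu,\varphi}-\tilde z_\mu^{j^2}e^{ij\varphi(\mathbf r)}\right|
\le c_0J^2\frac t\rs\int_\mu^\Lambda\frac{d\nu}{\nu^3}\,\tilde z_\nu^{j^2}\sum_la_lN_l(\nu).
\label{volterra}
\end{equation}
This inequality holds at every temperature.

For $J^2\Delta\le1/2$ and $\nu\ge\mu$, we have $z_\nu^{j^2}\le z_\mu^{j^2}(\nu/\mu)^{1/2}$ and $g_\nu\le g_\mu(\nu/\mu)^{-3/2}$. If $N_l$ is replaced by $2z_\nu^{l^2}$, the right side of Eq.~\eqref{volterra} is therefore at most $2c_0J^2g_\mu z_\mu^{j^2}[1+o(1)]$. The same is true with $\mu$ replaced by any larger scale.

Choose $c_1=3c_0J^2$. Then the functions $2z_\nu^{j^2}$ form a supersolution on $[\mu,\Lambda]$ of the linear integral inequality that Eq.~\eqref{volterra} imposes on the $N_j$. Gronwall's lemma gives $N_j(\nu)\le2z_\nu^{j^2}$. Inserting this into Eq.~\eqref{volterra} proves Eq.~\eqref{RG}. $\square$

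\section{Application to the PT model}
\label{secappl}

The flow should be stopped near the scale $m$ at which $g_m=1$. For $g\le1$ and $J^2\Delta<2$ there is a unique such $m\le\Lambda$, because $g_\nu$ decreases strictly from infinity to $g$. Explicitly,
\begin{equation}
\rs m^2=t\sum_ja_jz^{j^2},\qquad z=(m/\Lambda)^\Delta .
\label{m}
\end{equation}
We define the smoothed potential and the corresponding threshold by
\begin{equation}
v_z(\theta)=\sum_ja_jz^{j^2}(1-\cos j\theta),\qquad Q_*=\sqrt{t/\rs}\;I[v_z].
\label{Qstar}
\end{equation}

\begin{theorem}
\label{thm2}
There are constants $\Delta_0$ and $C$, depending only on $J$ and $a_1$, such that for all $\Delta\le\Delta_0$, all $0<g\le1$ and every cutoff function $\chi$,
\begin{equation}
1-C\Delta^{1/5}\le\frac{Q_c}{Q_*}\le1+C\Delta\ln\frac1\Delta+C\frac{m^2}{\Lambda^2}.
\label{main}
\end{equation}
\end{theorem}

For the proof we normalize the smoothed potential as
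\begin{equation}
U(\theta)=\sum_jb_j(1-\cos j\theta),\qquad b_j=\frac{ta_jz^{j^2}}{\rs m^2}.
\label{U}
\end{equation}
Then $Q_*=mI[U]$ and $\sum_jb_j=1$. Also $b_1\ge a_1$, because $z\le1$.

\subsection{Upper bound on $Q_c$}

Let $f(x)$ be a profile such that $f-u_nx$ is periodic and contains only wavevectors $|k|\le\Lambda$. Translating the Gaussian variable by $f-u_nx$ gives
\[
\frac{Z_n}{Z_0}=e^{-\frac{\rs}{2T}\int f'^2}
\av{\exp\left\{-\frac\rs T\int f'\partial_x\psi+\frac tT\int[P(\psi+f)-P(\psi)]\right\}}_0 .
\]
We apply Jensen's inequality. Terms odd in $\psi$ average to zero, so
\begin{equation}
-T\ln\frac{Z_n}{Z_0}\le\int d^2r\left[\frac\rs2f'^2+t\sum_ja_j\av{\cos j\theta}_0(1-\cos jf)\right].
\label{jensen}
\end{equation}
In Appendix~\ref{appS} we take $f$ to be a dilute lattice of smoothed solitons and obtain the following bound.

\begin{lemma}
\label{lemU}
Let $U=\sum_jb_j(1-\cos j\theta)$ with any $b_j\ge0$ such that $b_1>0$ and $\sum_jb_j=1$. If $ta_j\av{\cos j\theta}_0\le\rs M^2b_j+o(1)$ for all $j$, then
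\[
Q_c\le M\,I[U]\left(1+4J^2M^2/\Lambda^2\right)^2 .
\]
\end{lemma}

To bound $\av{\cos j\theta}_0$ from above, we may replace $\chi(k/\Lambda)$ by the smaller function $\chi_*(2k/\Lambda)$. Set $\mu=Bm$ with $B=\Delta^{-1/2}$.

Suppose $\mu\le\Lambda/2$, and apply Lemma~\ref{lemRG} with cutoff $\Lambda/2$. Here $z_\mu=(2B)^\Delta z$ and $g_\mu\le(2B)^{J^2\Delta}B^{-2}\le C\Delta$. Averaging Eq.~\eqref{RG} over the remaining modes gives
\[
ta_j\av{\cos j\theta}_0\le\rs m^2b_j\,(2B)^{J^2\Delta}(1+C\Delta).
\]
If $\mu>\Lambda/2$, the same bound follows from $\av{\cos j\theta}_0\le1\le(2Bm/\Lambda)^{j^2\Delta}$. Lemma~\ref{lemU} with $M=m[1+C\Delta\ln(1/\Delta)]$ now gives the upper bound in Eq.~\eqref{main}.

We also need a bound at high temperature. For $\Delta>2$ and any $g$, use $N_l\le1$ in Eq.~\eqref{volterra}, again with cutoff $\Lambda/2$. Take the large-torus limit and then $\mu\to0$. The result is $\av{\cos j\theta}_0\le Cg/(\Delta-2)+o(1)$. Lemma~\ref{lemU} with $b_j=a_j$ then shows that
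\begin{equation}
Q_c\to0\quad\text{as }T\to\infty .
\label{highT}
\end{equation}

\subsection{Lower bound on $Q_c$}

Let $B\ge\max(2J,\sqrt{c_1})$ be a number to be chosen later. Replace $\chi(k/\Lambda)$ by the larger function $\chi_*(k/B\Lambda)$. By Eq.~\eqref{comp}, this cannot raise $Q_c$. Lemma~\ref{lemRG} now applies with cutoff $B\Lambda$ and $\mu=Bm$, for which $z_\mu=z$ and $g_\mu=B^{-2}$. In this subsection we measure lengths in units of $1/m$ and write $\beta=\rs/T$, so that $ta_jz^{j^2}/T=\beta b_j$.

Decompose the field as $\theta=\varphi+\zeta_\mu$, with $\varphi=u_nx+\psi_<$. The slow field $\psi_<$ contains $\psi_0$, and its other modes have covariance $\chi_*(k/B)/\beta k^2$. On a large torus there are at most $B^2\Omega$ such modes. Since $\chi_*\le1$, their density is proportional to $\exp[-\frac\beta2\int(\nabla\psi_<)^2-R(\psi_<)]$, with a quadratic form $R\ge0$. For a region $A$ of area $|A|$, define the slow energy
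\[
\mathcal E_A=\int_A\left[\tfrac12(\nabla\varphi)^2+U(\varphi)\right].
\]
A momentum cutoff is not reflection positive, so the usual chessboard estimates are unavailable. The next lemma replaces them.

\begin{lemma}
\label{lemE}
Fix $0<s<1$. On all sufficiently large tori, for every $A$ and $n$,
\begin{equation}
\frac{Z_n}{Z_0}\av{e^{s\beta\mathcal E_A}}_n\le\exp\left[\left(\frac{c_1\beta}{B^2}+\frac{3B^2}{1-s}\right)|A|\right].
\label{expmom}
\end{equation}
\end{lemma}

\emph{Proof.} For a positive weight function $\omega\le1$, define
\[
Z_n[\omega]=\int\mathcal D\psi_<\;e^{-\frac\beta2\int\omega(\nabla\varphi)^2-R(\psi_<)}\,W_\mu[\omega](\varphi),
\]
normalized so that $Z_n[1]=Z_n$. Let $\omega_s=1-s\mathbf 1_A$.

(i) \emph{Weakening the couplings in $A$.} By Eq.~\eqref{RG}, for every weight function,
\[
\frac tT\av{P(\theta)}_{\mu,\varphi}\le\beta\left[1-U(\varphi)+c_1/B^2\right].
\]
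Integrating the derivative of $\ln W_\mu[\omega_{s'}]$ over $0\le s'\le s$ gives
\[
W_\mu[1]\,e^{s\beta\int_AU(\varphi)}\le W_\mu[\omega_s]\,e^{s\beta(1+c_1/B^2)|A|}.
\]
Therefore
\begin{equation}
Z_n\av{e^{s\beta\mathcal E_A}}_n\le Z_n[\omega_s]\,e^{s\beta(1+c_1/B^2)|A|}.
\label{s1}
\end{equation}

(ii) \emph{Removing the winding.} In $Z_n[\omega_s]$, translate $\psi_<$ to the minimum of the quadratic part of the action. This minimum is nonnegative. What is left is the integral for $n=0$, with a fixed function added to the argument of $P$. As in Sec.~\ref{secmodel}, this function only attaches phases to a sum of nonnegative terms. Hence
\begin{equation}
Z_n[\omega_s]\le Z_0[\omega_s].
\label{s2}
\end{equation}

(iii) \emph{Restoring the couplings.} We have
\[
\partial_{s'}\ln Z_0[\omega_{s'}]=\int_A\av{\frac\beta2(\nabla\varphi)^2-\frac tTP(\theta)}_{\omega_{s'}} .
\]
Put $\lambda=1-s$, so that $\omega_{s'}\ge\lambda$. By Lemma~\ref{lemG}, the integrand is at most its value in the homogeneous system $\omega\equiv\lambda$. We estimate the two terms in that system.

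For the gradient term, Lemma~\ref{lemG} allows us to drop the cosines. Each slow mode then has covariance at most $1/\lambda\beta k^2$, so
\[
\av{\frac\beta2(\nabla\varphi)^2}\le\frac{B^2}{\lambda}.
\]

For the potential term, let $\E'$ be the average in the homogeneous system with the cosines dropped. The logarithm of the partition function is convex in $t$ and vanishes at $t=0$. Thus
\[
\frac{\lambda t}T\,\Omega\av{P}\ge\ln\E'\exp\left[\frac{\lambda t}{T}\int P\right].
\]
We bound the right side by the Gibbs variational principle. In the trial measure we multiply the variance of each slow mode by $k^2/(k^2+B^2)$, restrict $\psi_0$ to $|\psi_0|\le1/\Omega$, and leave $\zeta_\mu$ alone. The Gaussian part of $\psi_<(\mathbf r)$ then has variance at most $1/\lambda\beta$. So the trial average of $tP/T$ is at least $\beta-J^2/2\lambda-o(1)$. The relative entropy per unit area is at most
\[
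\frac12\int_{k<2B}\frac{d^2k}{(2\pi)^2}\ln\left(1+\frac{B^2}{k^2}\right)+o(1)\le B^2 .
\]
Since $B\ge2J$, it follows that $(t/T)\av P\ge\beta-2B^2/\lambda$.

Integrating the two estimates over $s'$, we find
\begin{equation}
Z_0[\omega_s]\le Z_0\,e^{s(3B^2/\lambda-\beta)|A|}.
\label{s3}
\end{equation}
When Eqs.~\eqref{s1}--\eqref{s3} are combined, the terms $s\beta|A|$ cancel and Eq.~\eqref{expmom} follows. $\square$

To apply the lemma, tile the torus with congruent rectangles whose sides lie between $1$ and $2$. Call two tiles adjacent if they touch. Let $\mathcal A$ be the family of unions of tiles in which every connected component has at least $p_0=\min(L_x,L_y)/2$ tiles. The following geometric fact is proved in Appendix~\ref{appW}.

\begin{lemma}
\label{lemW}
Let $0<\delta\le1/2$. For every smooth $\varphi$ with winding $n\neq0$, there is an $A\in\mathcal A$ such that
\begin{equation}
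\mathcal E_A\ge2\pi I[U](1-C\delta^2)|n|L_y+c_2\delta^4|A| .
\label{wall}
\end{equation}
\end{lemma}

Take $s=1-\delta^2$ and $B=c_3\delta^{-2}$. Choose $c_3$ large enough that the earlier conditions on $B$ hold and $c_1/B^2\le c_2\delta^4/4$. Let $E(A)$ denote the right side of Eq.~\eqref{wall}. Every configuration in the sector $n\ne0$ satisfies
\[
1\le\sum_{A\in\mathcal A}e^{s\beta[\mathcal E_A-E(A)]}.
\]
Average this inequality, and use Lemma~\ref{lemE} and $s\ge3/4$:
\begin{equation}
\frac{Z_n}{Z_0}\le e^{-2\pi\beta I[U](1-C\delta^2)|n|L_y}\sum_{A\in\mathcal A}e^{-K|A|},\qquad
K=\tfrac12c_2\beta\delta^4-3c_3^2\delta^{-6}.
\label{peierls}
\end{equation}

At most $c_4^{\,p}$ connected sets of $p$ tiles contain a given tile. Fix $\delta$ by $\beta\delta^{10}=c_5$, with $c_5$ so large that $K\ge\ln(2c_4)$. The requirement $\delta\le1/2$ holds if $\Delta_0$ is small enough. Summing over the components of $A$ independently gives
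\[
\sum_{A\in\mathcal A}e^{-K|A|}\le\exp\Big(\Omega\sum_{p\ge p_0}2^{-p}\Big)=e^{o(1)\Omega},
\]
and this factor does not depend on $n$.

Insert Eq.~\eqref{peierls} into Eq.~\eqref{Phi}. For $|Q|<I[U](1-C\delta^2)$, the sum over $n$ is a convergent geometric series, so $\Phi(Q)=0$. Restoring the unit $m$ and using $\delta^2=(4\pi c_5\Delta)^{1/5}$, we obtain the lower bound in Eq.~\eqref{main}. This completes the proof of Theorem~\ref{thm2}. $\square$

\subsection{Results and discussion}

For a single cosine, Eq.~\eqref{m} gives $m=\Lambda g^{1/(2-\Delta)}$. Theorem~\ref{thm2} then reads
\begin{equation}
\gamma=g^{\Delta/(4-2\Delta)}\left[1+O(\Delta^{1/5})+O(g)\right],
\label{gamma}
\end{equation}
uniformly for $\Delta\le\Delta_0$ and $g\le1$. The exponent, and the amplitude as $\Delta\to0$, agree with the Bethe-ansatz result~\cite{Zam}. The uniformity matters because the regime $\Delta\ln(1/g)\gg1$ is included. There $\gamma$ is arbitrarily small and an expansion in powers of $T$ fails.

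The theorem applies equally to nonintegrable potentials. For two harmonics, with $\tilde a_j=a_jz^{j^2}$,
\begin{equation}
Q_*=\frac2\pi\sqrt{\frac t\rs}\left[\sqrt{\tilde a_1+4\tilde a_2}+\frac{\tilde a_1}{2\sqrt{\tilde a_2}}\,\mathrm{arsinh}\sqrt{\frac{4\tilde a_2}{\tilde a_1}}\,\right].
\end{equation}
For any $J$, Eq.~\eqref{m} implies $a_1g\le(m/\Lambda)^{2-\Delta}\le g$. Hence, at each sufficiently low temperature, $Q_c$ lies between two positive multiples of $t^{1/(2-\Delta)}$ as $t\to0$.

Next, fix $t$, $\rs$ and a misfit $0<Q<Q_c^{MF}$, and vary the temperature. If $g\le1$, then $Q_*\to Q_c^{MF}$ as $T\to0$, so Theorem~\ref{thm2} gives $Q_c>Q$ at low $T$. If $g>1$, the same holds because $\gamma$ is nondecreasing in $g$. At high $T$ we have $Q_c<Q$, by Eq.~\eqref{highT}. Theorem~\ref{thm1} forbids any return to the commensurate state. We conclude that \emph{there is a unique $T_c(Q)\in(0,\infty)$ such that the system is commensurate for $T<T_c$ and incommensurate for $T>T_c$}. This establishes the temperature-driven transition proposed in Ref.~\onlinecite{LTM}.

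For a single weak cosine we can also locate the transition. Put $\Delta=\sigma/\ln(1/g)$ and let $g\to0$ at fixed $\sigma$. Equation~\eqref{gamma} gives $\gamma\to e^{-\sigma/4}$. Together with monotonicity in $T$, this shows that, at fixed $Q/Q_c^{MF}<1$,
\begin{equation}
\lim_{t\to0}\;T_c(Q)\,\ln\frac{\rs\Lambda^2}{t}=16\pi\rs\ln\frac{Q_c^{MF}}{Q}.
\end{equation}

Finally, we compare with the three trends reported in Ref.~\onlinecite{LTM}. The dependences on $t$ and on $T$ found there hold for all parameters, by Theorem~\ref{thm1}. The third trend, that $\gamma$ grows when $\rs$ is lowered, cannot hold in general. By Eq.~\eqref{gamma}, doubling $\rs$ at a fixed low temperature multiplies $\gamma$ by a factor that diverges as $t\to0$.

\section{Conclusions}
\label{secconcl}

We have replaced an uncontrolled estimate of the thermal shift of $Q_c$ by inequalities that hold at finite cutoff and beyond the integrable case. Heating never enlarges the commensurate phase. At low temperature the boundary of that phase is given by Eqs.~\eqref{m} and \eqref{Qstar}, with errors that are uniform for weak substrates. Every nonzero misfit below the mean-field threshold has a single transition temperature.

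The results have limits. Theorem~\ref{thm1} gives weak, not strict, monotonicity, and it uses the continuum along the solitons, so it does not cover a square lattice. Theorem~\ref{thm2} does not reach the roughening temperature. We have not computed its constants, and we do not expect the power $1/5$ to be optimal. For a single cosine in the scaling limit, the Bethe-ansatz formula remains the more precise description of the amplitude. Both proofs use $a_j\ge0$, and we leave open whether negative harmonics can produce re-entrance.

\appendix

\section{Duplicated variables}
\label{appG}

To prove Lemma~\ref{lemG}, take two independent copies of $(\xi,\psi_0)$, one for each average. They can be written as $p-q$ and $p+q$. Here $p$ and $q$ are independent and identically distributed, each consisting of a Gaussian vector with half the covariance and a uniform angle. With $X^p=X(p)+\alpha/2$ and $X^q=X(q)+\alpha/2$,
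\[
\kappa\cos X(p-q)+\kappa'\cos[X(p+q)+\alpha]
=(\kappa+\kappa')\cos X^p\cos X^q+(\kappa-\kappa')\sin X^p\sin X^q .
\]
The difference of the two observables is $2\sin X(p)\sin X(q)$. After the exponentials are expanded, the numerator of $\av{\cos X}-\av{\cos X}'$ is a sum, with nonnegative coefficients, of terms $\E[F(p)F(q)]=(\E F)^2$ with $F$ real. It is therefore nonnegative.

Quadratic terms follow from $2\epsilon^{-2}(\cos\epsilon X-1)\to-X^2$ by dominated convergence.

\section{Energy of a smoothed soliton}
\label{appS}

Here we prove Lemma~\ref{lemU}. Let $\bar\theta(x)$ solve $\bar\theta'=M\sqrt{2U(\bar\theta)}$ and increase from $0$ to $2\pi$. With $\|\cdot\|$ the $L^2$ norm on the line, set
\[
S=\|\bar\theta'\|^2=2\pi MI[U].
\]
The Cauchy-Schwarz inequality gives $|U'|\le J\sqrt{2U}$. Thus $\sqrt{2U}$ is Lipschitz with constant $J$, and $\|\bar\theta''\|\le JM\sqrt S$.

Let $f_1$ be the result of applying the Fourier multiplier $\chi_*(2|k|/\Lambda)$ to $\bar\theta$. Then $\|f_1'\|^2\le S$ and $\|f_1-\bar\theta\|\le4\|\bar\theta''\|/\Lambda^2$. It follows that
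\[
M\|\sqrt{2U(f_1)}\|\le\sqrt S+JM\|f_1-\bar\theta\|\le\sqrt S\,(1+4J^2M^2/\Lambda^2),
\]
and hence
\[
\rs\int dx\left[\tfrac12f_1'^2+M^2U(f_1)\right]\le\rs S\,(1+4J^2M^2/\Lambda^2)^2\equiv E_1 .
\]

Superpose translates of $f_1$ with spacing $\ell=L_x/n$. The resulting profile contains only wavevectors $|k|\le\Lambda$, so it is admissible in Eq.~\eqref{jensen}. Since $f_1'$ decays rapidly, the energy per period tends to that of $f_1$ as $\ell\to\infty$.

Suppose $2\pi\rs Q>E_1$. Fix a large $\ell_0$, and on each large torus choose $n$ with $\ell_0\le\ell\le2\ell_0$. Because $Z_{-n}=Z_n$, the single term $-n$ in Eq.~\eqref{Phi} gives $\Phi(Q)>0$. Therefore $Q_c\le E_1/2\pi\rs$, which is the assertion.

\section{Energy carried by walls}
\label{appW}

Here we prove Lemma~\ref{lemW}, for the potential $U$ of Eq.~\eqref{U}. It satisfies $a_1(1-\cos\theta)\le U\le J^2\theta^2/2$. We use the Bogomolny inequality~\cite{Bog},
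\[
\tfrac12(\nabla\varphi)^2+U\ge\sqrt{2U}\,|\nabla\varphi| .
\]
A \emph{wall} is a noncontractible component of a level set $\{\varphi=\vartheta \bmod 2\pi\}$, where $\vartheta\in[\delta,2\pi-\delta]$ is a regular value. By Sard's theorem, almost all values are regular. Let $A_0$ be the set of tiles that meet a wall, and let $A$ be the union of the $3\times3$ blocks centered on these tiles. Each component of $A$ contains a whole wall, which winds around the torus. Hence $A\in\mathcal A$.

A regular level set has algebraic intersection number $n$ with almost every horizontal circle, and its contractible components contribute zero. The walls at each regular level thus have total length at least $|n|L_y$. The coarea formula gives
\begin{equation}
\mathcal E_A\ge|n|L_y\int_\delta^{2\pi-\delta}\!\sqrt{2U(\vartheta)}\,d\vartheta\ge2\pi I[U](1-C\delta^2)|n|L_y .
\label{w1}
\end{equation}

Next, take a tile in $A_0$ and a point of a wall inside it. The wall meets every circle of radius between $1/2$ and $1$ around that point. On each such circle, the distance of $\varphi$ from $2\pi\mathbb Z$ is therefore at least $\delta$ somewhere. There are two cases.
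\begin{itemize}
\item If this distance is at least $\delta/2$ on the whole circle, the line integral of $U$ is at least $\pi a_1[1-\cos(\delta/2)]$.
\item Otherwise the distance crosses the interval $[\delta/2,\delta]$, and the line integral of the energy density is at least $\int_{\delta/2}^\delta\sqrt{2U}\,d\vartheta$.
\end{itemize}
Both quantities are at least $\delta^2/C$. Integrating over the radius shows that the block centered on the tile carries an energy of at least $\delta^2/C$. Each tile lies in at most nine blocks, and each block has area at most $36$. Therefore
\begin{equation}
\mathcal E_A\ge c_2\delta^2|A| .
\label{w2}
\end{equation}
Adding Eqs.~\eqref{w1} and \eqref{w2} with weights $1-\delta^2$ and $\delta^2$ gives Eq.~\eqref{wall}.

\end{document}
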